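\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=25mm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\proofend}{\hfill$\Box$\medskip}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\numberwithin{equation}{section}

\theoremstyle{change}\theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Cor}[Lem]{Corollary.}
\newtheorem{Def}[Lem]{Definition.}
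\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large Asymptotic behavior of multi-type branching processes\\[2mm]
with infinite means}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove first and second order limit theorems for primitive multi-type branching processes with immigration when some offspring means are infinite. For tails of power type, the mean matrix is replaced by the matrix of reciprocal tail indices, acting in the max-times algebra. If $\rho$ is its eigenvalue, then $\rho^{-n}\log^+X_n$ is almost surely asymptotic to a random periodic orbit. Under a domain of normal attraction condition, this orbit has exactly $r$ degrees of freedom, where $r$ is the number of cyclic classes of the critical graph. Moreover, the randomly normalized population converges stably along residue classes, and we identify the limit law. It follows that the relative frequencies of the types may oscillate or have a random limit, and that the population is carried by exactly $r$ lines of descent. In continuous time we show, with no condition on the tails, that an irreducible conservative process with infinite mean is governed by a single random time shift.
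\end{abstract}

\section{Introduction}

The limit theory of supercritical multi-type branching processes goes back to two papers of Kesten and Stigum. The first one \cite{KS1} shows that the population vector, divided by the powers of the Perron root of the mean matrix, converges to a random multiple of the Perron vector. The second one \cite{KS2} describes the fluctuations around this direction in terms of the other eigenvalues. Hoppe \cite{Hop} and Kurtz et al.\ \cite{KLPP} showed that the first order picture persists whenever the means are finite. The second order theory was developed by Athreya \cite{Ath} and Janson \cite{Jan} in continuous time, and by Iksanov et al.\ \cite{IKM} and Kolesko et al.\ \cite{KKM} for general branching processes. For continuous state processes, almost sure growth was studied by Kyprianou et al.\ \cite{KPR} and Barczy et al.\ \cite{BPP1}. In \cite{BPP2}, which is our starting point, Barczy, Palau and Pap proved the mixed normality of non-Perron projections and the convergence of the relative frequencies of the types.

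All these results need finite means. For one type, the case of an infinite mean has a theory of its own, due to Darling \cite{Dar}, Seneta \cite{Sen}, Grey \cite{Gre}, Schuh and Barbour \cite{SB} and Davies \cite{Dav}. Davies proved that $\alpha^n\log(X_n+1)$ converges almost surely if the offspring tail is close to $x^{-\alpha}$ with $\alpha\in(0,1)$, and that the limit is positive on survival. His theorem is a basic tool for random graphs with infinite variance degrees \cite{HHZ} and for branching random walks \cite{RHRS}. In continuous time and state, Duquesne and Labb\'e \cite{DL} showed that a single ancestor (an Eve) takes over the population, and Foucart and Ma \cite{FM} obtained a non-linear renormalization. We are not aware of a corresponding limit theory for several types.

Our aim is to provide one. Suppose that the number of type $j$ children of a type $i$ parent has tail index $\alpha_{ij}$. Put $\gamma_{ij}:=1/\min\{\alpha_{ij},1\}$, and let $\rho>1$ be the largest geometric mean of the $\gamma_{ij}$ along a cycle of types. Theorem \ref{first} states that, almost surely,
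\[
 \log^+X_n=\rho^n\,(u_n(W)+o(1)),
\]
where $u_n$ is an explicit piecewise linear map, periodic in $n$, and $W$ is a random vector. This vector has one coordinate for each cyclic class of the graph formed by the optimal cycles. Theorem \ref{dimension} shows that no coordinate of $W$ is a function of the others. Theorem \ref{second}, the main result, passes from the logarithmic scale to the population itself: it gives the limit law of $X_n\exp(-\rho^nu_n(W))$, jointly for all types.

Several features of the finite mean theory are lost. The limit $W$ can have any dimension between one and the number of types. The process can be asymptotically periodic although every type can produce every type. The relative frequencies need not converge, and their limit, when it exists, can be random. The second order limits are built from independent multivariate relatives of the exponential law. In continuous time, by contrast, one random variable governs the growth of all types, whatever the tails are (Theorem \ref{continuous}).

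Concerning the methods, the first order theorem combines a Borel--Cantelli argument in the spirit of Davies \cite{Dav} with the cyclicity theorem of max-plus algebra \cite{BCOQ}. The finer results rest on an anti-concentration argument, which shows that the cyclic classes eventually stop influencing each other. Each class is then approximated by a branching process with an exact scaling property. For that process, the martingales introduced by Grey \cite{Gre} give the conditional law of the limit. Differentiating this formula reduces the second order problem to the convergence of a product of stochastic matrices. The proof in continuous time also uses Grey's martingales.

In discrete time we do not treat slowly varying tails, or infinite means with all tail indices at least one. The second order results exclude slowly varying corrections to the tails.

Section \ref{prelim} introduces the model and the objects appearing in the limits. The results are stated in Section \ref{results} and proved in Section \ref{proofs}. Appendix \ref{algebra} collects the facts on max-times algebra that we need, and Appendix \ref{scaling} analyzes the approximating process.

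\section{Preliminaries}\label{prelim}

Let $[d]:=\{1,\ldots,d\}$ be the set of types, $e_1,\ldots,e_d$ the standard basis of $\RR^d$, and $\|\cdot\|$ the maximum norm. We write $\one_I$ for the indicator vector of $I\subset[d]$, and $\one:=\one_{[d]}$. We identify $\RR_+^I$ with the set of non-negative vectors vanishing outside $I$. Put $\log^+x:=\log\max\{x,1\}$. \emph{Products, maxima, inequalities, exponentials and logarithms of vectors are taken coordinatewise.} The letter $C$ denotes constants depending only on the model. The symbols $O_{\PP}(1)$ and $o_{\PP}(1)$ stand for tight families and for sequences tending to zero in probability.

\begin{Def}
Let $\cX=\ZZ_+^d$ or $\cX=\RR_+^d$. Let $\xi_i=(\xi_{ij})_{j\in[d]}$, $i\in[d]$, and $\eta$ be $\cX$-valued random vectors, the $\xi_i$ being infinitely divisible if $\cX=\RR_+^d$. A multi-type branching process with immigration is defined by $X_0=x\in\cX$ and
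\[
 X_{n+1}=\sum_{i=1}^dS_{n,i}(X_{n,i})+\eta_n,\qquad n\in\ZZ_+ .
\]
Here $S_{n,i}$ is a random walk (a L\'evy process if $\cX=\RR_+^d$) starting from $0$ with $S_{n,i}(1)$ distributed as $\xi_i$, the vector $\eta_n$ is distributed as $\eta$, and all these objects are independent.
\end{Def}

This covers Galton--Watson processes and the continuous state processes of Ji\v{r}ina \cite{Jir}. We write $\PP_x$ when the initial state matters, and we put
\[
 k_i(s):=-\log\EE(\ee^{-\la s,\xi_i\ra}),\qquad L_n:=\log^+X_n,\qquad
 \cS:=\Bigl\{\sup_n\|X_n\|=\infty\Bigr\}.
\]
Let $(\cF_n)$ be the natural filtration. We say that $Z_n\to Z$ stably on $\cS$ if $\EE(f(Z_n);A)\to\EE(f(Z);A)$ for all bounded continuous $f$ and all $A\in\cF_\infty$ with $A\subset\cS$. Here $Z$ may be defined on an extension of the probability space.

A pair $(i,j)$ is called an edge if $\PP(\xi_{ij}>0)>0$. \emph{In discrete time we always assume that this directed graph is primitive (strongly connected and aperiodic), and that $\EE(\log^+\log^+\|\eta\|)<\infty$.} The case $\eta=0$ is allowed.

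\begin{Def}
Let $\Gamma=(\gamma_{ij})$ be a real matrix with $\gamma_{ij}\geq1$ on the edges, $\gamma_{ij}=0$ elsewhere, and $\max_{i,j}\gamma_{ij}>1$. We consider two conditions.
\begin{itemize}
\item[{\rm(A)}] There is a non-decreasing $\omega:\RR_+\to\RR_+$ with $\int_1^\infty\omega(y)y^{-2}\,\dd y<\infty$ such that, for every edge $(i,j)$,
\[
 |\gamma_{ij}\log k_i(\ee^{-y}e_j)+y|\leq\omega(y),\qquad y\in\RR_+ .
\]
\item[{\rm(B)}] For all $i\in[d]$ and $s\in\RR_+^d$, the limit
\[
 \ell_i(s):=\lim_{t\to\infty}t\,k_i(t^{-\gamma_{i1}}s_1,\ldots,t^{-\gamma_{id}}s_d)
\]
exists and is finite, and $\ell_i(e_j)>0$ for every edge $(i,j)$.
\end{itemize}
\end{Def}

For small $\lambda$, the quantity $k_i(\lambda e_j)$ is comparable to $\EE(\min\{1,\lambda\xi_{ij}\})$. Hence an edge satisfies (A) with $\gamma_{ij}=1$ if $\EE(\xi_{ij})<\infty$. It satisfies (A) with $\gamma_{ij}=1/\alpha$ if $\alpha\in(0,1]$ and $|\log\PP(\xi_{ij}>\ee^y)+\alpha y|$ is bounded by a function $\omega$ as above. This includes the condition of Davies \cite{Dav}.

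Condition (B) implies (A) with a constant $\omega$. It says that the sums of copies of $\xi_i$ converge in law after a coordinatewise power normalization. It allows dependence between the coordinates. It holds, for instance, if the coordinates are independent and each of them has either a finite mean or a tail asymptotic to a multiple of $x^{-\alpha_{ij}}$ with $\alpha_{ij}\in(0,1)$. Under (B),
\begin{equation}\label{hom}
 \ell_i(t^{\gamma_{i1}}s_1,\ldots,t^{\gamma_{id}}s_d)=t\,\ell_i(s),\qquad t>0 .
\end{equation}
So $\ell_i$ is continuous at $0$. By the continuity theorem, it is the Laplace exponent of an infinitely divisible law on $\RR_+^d$, and the convergence in (B) is locally uniform.

Next we introduce the substitutes for the Perron root and the Perron vector. The assertions made along the way are proved in Lemma \ref{structure}. Put $(y\otimes\Gamma)_j:=\max_iy_i\gamma_{ij}$ for $y\in\RR_+^d$. Let $\Gamma^{\otimes m}_{ij}$ be the largest product of the entries of $\Gamma$ along a path of length $m$ from $i$ to $j$ (zero if there is no such path). Let
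\[
 \rho:=\max\bigl\{(\gamma_{i_0i_1}\cdots\gamma_{i_{m-1}i_m})^{1/m}:m\geq1,\ i_m=i_0\bigr\}.
\]
Every edge lies on a cycle, so $\rho>1$. The cycles attaining the maximum are called critical, and so are their edges and types. The critical edges form a disjoint union of strongly connected graphs. Let $\cK$ be the set of all cyclic classes of these graphs, and let $r:=|\cK|$. The critical edges starting in $K\in\cK$ end in a single class $\pi K$. This defines a permutation $\pi$ of $\cK$, whose order we denote by $p$.

We fix a vector $v\in(0,\infty)^d$ such that
\begin{equation}\label{v}
 b_{ij}:=\frac{v_i\gamma_{ij}}{\rho v_j}\leq1,\qquad\text{with equality if and only if $(i,j)$ is a critical edge.}
\end{equation}
The weight of a path is the product of the $b_{ij}$ along it. Let $B(K,j)$ be the largest weight of a path which has some length $m\geq0$, starts in $\pi^{-m}K$ and ends in $j$. The vectors $h_K:=(v_jB(K,j))_{j\in[d]}$ are positive and satisfy
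\begin{equation}\label{eigen}
 h_K\otimes\Gamma=\rho\,h_{\pi K}.
\end{equation}
On each class $K'$ the function $B(K,\cdot)$ takes a constant value $c_{KK'}$, which is less than $1$ for $K'\ne K$. We define
\[
 \cC:=\{w\in\RR_+^{\cK}:w_{K'}\geq c_{KK'}w_K\text{ for all }K,K'\},\qquad
 u_n(w):=\max_{K\in\cK}w_K\,h_{\pi^nK}.
\]
The cone $\cC$ has dimension $r$, and its non-zero elements have positive coordinates. We have $u_{n+p}=u_n$, and
\begin{equation}\label{oncritical}
 u_{n,j}(w)=v_jw_K,\qquad w\in\cC,\quad j\in\pi^nK .
\end{equation}
Further, let
\[
 V_K:=\{j\in[d]:h_{K,j}>c_{KK'}h_{K',j}\text{ for all }K'\ne K\}\supset K .
\]
If $w\in\cC$ and $K$ is the only maximizer in the definition of $u_{n,j}(w)$, then $j\in V_{\pi^nK}$. This follows from the inequalities defining $\cC$, since $c_{\pi K,\pi K'}=c_{KK'}$.

Finally, we define the second order limit laws under (B). An edge $(i,j)$ is called $K$-tight if $h_{K,i}\gamma_{ij}=\rho h_{\pi K,j}$. Define maps of $\RR_+^d$ into itself by
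\[
 \ell^K_i(s):=\ell_i\bigl(s\one_{\{j:(i,j)\text{ is $K$-tight}\}}\bigr),\qquad
 \Lambda^K_m:=\ell^{\pi^{-m}K}\circ\cdots\circ\ell^{\pi^{-1}K}.
\]
By Lemma \ref{limitprocess}, there are unique vectors $\kappa_K\in(0,\infty)^K$ with $\ell^K(\kappa_{\pi K})=\kappa_K$, $K\in\cK$. For $\lambda\in\RR_+^{V_K}$ and $i\in\pi^{-m}K$, put
\begin{equation}\label{G}
 G^K_{m,i}(\lambda):=\frac{\rho^m}{v_i}\,\frac{\dd}{\dd t}\log\Lambda^K_{m,i}(\lambda+\kappa_K\ee^{tv})\Big|_{t=0},\qquad
 G^K(\lambda):=\lim_{m\to\infty}G^K_{m,i}(\lambda).
\end{equation}
The same lemma shows that the limit exists, does not depend on the choice of the types $i\in\pi^{-m}K$, and is the Laplace transform of a law on $(0,\infty)^{V_K}$.

\section{Results}\label{results}

We begin with the almost sure behavior. For $d=1$ and $\eta=0$, it reduces to the theorem of Davies \cite{Dav}.

\begin{Thm}\label{first}
Suppose that {\rm(A)} holds. Then there is a $\cC$-valued random vector $W$ such that
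\begin{equation}\label{firsteq}
 \rho^{-n}\log^+X_n-u_n(W)\to0\qquad\text{almost surely as }n\to\infty .
\end{equation}
Almost surely, all coordinates of $W$ are positive on $\cS$, and $W=0$ outside $\cS$. We have $\PP(\cS)>0$ if $X_0\ne0$, and $\PP(\cS)=1$ if $\PP(\eta\ne0)>0$. If $\cX=\ZZ_+^d$ and $\eta=0$, then $\cS$ is almost surely the event of non-extinction.
\end{Thm}

Since every class feeds every other one, some coordinates of $W$ could conceivably be determined by the others. The next theorem rules this out.

\begin{Thm}\label{dimension}
Suppose that {\rm(B)} holds.
\begin{enumerate}
\item Almost surely on $\cS$, the vector $W$ lies in the interior of $\cC$.
\item For every $K\in\cK$ and every Borel function $f$,
\[
 \PP\bigl(\cS\cap\{W_K=f((W_{K'})_{K'\ne K})\}\bigr)=0 .
\]
In particular, on $\cS$ the law of $W$ charges no hyperplane of $\RR^{\cK}$.
\item If $\eta=0$ and $w\in\cC\setminus\{0\}$, then
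\[
 \PP_x(W\leq w)=\lim_{n\to\infty}\exp\bigl(-\la x,k^{\circ n}(\ee^{-\rho^nu_n(w)})\ra\bigr),
\]
where $k^{\circ n}$ is the $n$-th iterate of $k=(k_1,\ldots,k_d)$.
\end{enumerate}
\end{Thm}

By part (ii), almost surely on $\cS$ the maximum defining $u_{n,j}(W)$ is attained by exactly one class. We denote this class by $K_n(j)$; it has period $p$ in $n$. We can now state the main result.

\begin{Thm}\label{second}
Suppose that {\rm(B)} holds. Let $Y^K$, $K\in\cK$, be random vectors with Laplace transforms $G^K$, independent of each other and of $\cF_\infty$. Then, for each $q\in\{0,\ldots,p-1\}$,
\begin{equation}\label{secondeq}
 X_n\,\ee^{-\rho^nu_n(W)}\to Z^{(q)}:=\Bigl(Y_j^{\pi^qK_q(j)}\Bigr)_{j\in[d]}\qquad\text{stably on }\cS
\end{equation}
as $n\to\infty$ with $n\equiv q\pmod p$. All coordinates of the limit lie in $(0,\infty)$, and each $\la\kappa_K,Y^K\ra$ has the standard exponential distribution.
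\end{Thm}

For $j\in K$, the $j$-th coordinate of the limit is $Y_j^K$. Thus the critical types are asymptotically independent of $W$, and different classes are asymptotically independent of each other. If the critical graph consists of disjoint simple cycles, then every class is a singleton, and the normalized critical coordinates converge to independent exponential variables.

The following two corollaries describe the relative frequencies of the types and the genealogy.

\begin{Cor}\label{frequencies}
Suppose that {\rm(B)} holds, and let $J_q:=\{j:u_{q,j}(W)=\|u_q(W)\|\}$. As $n\to\infty$ with $n\equiv q\pmod p$,
\[
 \frac{X_n}{\la\one,X_n\ra}\to\frac{Z^{(q)}\one_{J_q}}{\la\one_{J_q},Z^{(q)}\ra}\qquad\text{stably on }\cS .
\]
The coordinates outside $J_q$ tend to zero almost surely on $\cS$.
\end{Cor}

\begin{Cor}\label{eves}
Suppose that {\rm(B)} holds, $\cX=\ZZ_+^d$ and $\eta=0$. Almost surely on $\cS$, there are $r$ distinct infinite lines of descent $(z_K(m))_{m\geq0}$, $K\in\cK$, with the following property. For all $m$ and $j$, the proportion of the type $j$ individuals of generation $n$ which descend from $z_{K_n(j)}(m)$ tends to $1$ as $n\to\infty$.
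\end{Cor}

\begin{Rem}
We give three examples under (B). In all of them every pair of types is an edge, and we may take $v=\one$.

(a) Let $\Gamma=\bigl(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\bigr)$. Then $\rho=2$, and $\pi$ interchanges the classes $\{1\}$ and $\{2\}$. On $\cS$, the vector $2^{-n}\log X_n$ tends to $(W_1,W_2)$ along even times and to $(W_2,W_1)$ along odd times, where $1/2<W_1/W_2<2$ and $W_1\ne W_2$. So the relative frequencies asymptotically alternate between $e_1$ and $e_2$.

(b) Let $\Gamma=\bigl(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\bigr)$. Now $\pi$ is the identity. On $\cS$ the relative frequencies converge almost surely to $e_1$ if $W_1>W_2$, and to $e_2$ otherwise. If the model and $X_0$ are symmetric in the two types, then the two limits are equally likely.

(c) Let $\ell_i(s)=\sum_js_j^\alpha$ for all $i$, with $\alpha\in(0,1)$. Then $r=1$, and on $\cS$ the vector $X_n\exp(-\alpha^{-n}W)$ converges stably to the law with Laplace transform
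\[
 G(\lambda)=\frac{\kappa\sum_j(\kappa+\lambda_j)^{\alpha-1}}{\sum_j(\kappa+\lambda_j)^{\alpha}},\qquad\kappa:=d^{1/(1-\alpha)}.
\]
\end{Rem}

Our last theorem concerns continuous time and has no condition on the tails. It applies to non-explosive Markov branching processes and to conservative multi-type continuous state branching processes, without immigration.

\begin{Thm}\label{continuous}
Let $(X_t)_{t\in\RR_+}$ be a conservative c\`adl\`ag Markov process on $\cX$ such that $\EE_x(\ee^{-\la s,X_t\ra})=\ee^{-\la x,k_t(s)\ra}$, where $(t,s)\mapsto k_t(s)$ is continuous on $\RR_+\times\RR_+^d$. Suppose that $m_{ij}(t):=\EE_{e_i}(X_{t,j})>0$ for all $i,j$ and $t>0$, and that at least one of these means is infinite. Then there is a continuous $\phi:\RR\to(0,\infty)^d$, strictly decreasing to $0$ in each coordinate, with $k_t(\phi(t+\theta))=\phi(\theta)$ for all $t\geq0$ and $\theta\in\RR$.

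Let $H$ be the inverse of $\theta\mapsto1/\|\phi(\theta)\|$, let $x\ne0$, and let $\cS:=\{\sup_t\|X_t\|=\infty\}$. There is a random variable $T$, finite on $\cS$ and equal to $-\infty$ elsewhere, such that $\PP_x(T\leq\theta)=\ee^{-\la x,\phi(\theta)\ra}$ and, under $\PP_x(\,\cdot\,|\,\cS)$, as $t\to\infty$,
\begin{enumerate}
\item $H(\|X_t\|)-t\to T$ almost surely;
\item $H(X_{t,j})-t\to T$ in probability for every $j\in[d]$;
\item $\la\phi(t+T),X_t\ra$ converges in law to the standard exponential distribution.
\end{enumerate}
\end{Thm}

\section{Proofs}\label{proofs}

We use the norm $|y|:=\max_j|y_j|/v_j$. By \eqref{v},
\begin{equation}\label{lip}
 |y\otimes\Gamma-y'\otimes\Gamma|\leq\rho\,|y-y'|,\qquad y,y'\in\RR_+^d .
\end{equation}
Since $\omega$ is non-decreasing,
\begin{equation}\label{dini}
 \frac{\omega(a)}{a}\leq\frac{\rho}{\rho-1}\int_a^{\rho a}\frac{\omega(y)}{y^2}\,\dd y,\qquad a>0 .
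\end{equation}
In particular, $\omega(a)=o(a)$. By the Borel--Cantelli lemma, $\log^+\|\eta_n\|\leq\rho^{n/2}$ for all large $n$, almost surely.

\begin{Lem}\label{onestep}
Suppose that {\rm(A)} holds. There is $g_0>0$ with the following property. Let $(i,j)$ be an edge, $\gamma:=\gamma_{ij}$, $a\geq0$ and $g\geq g_0$, and let $S$ be the $j$-th coordinate of $S_{0,i}(z)$. Then
\begin{align*}
 \PP\bigl(\log^+S>\gamma(a+g)+\omega(2\gamma(a+g))\bigr)&\leq2\ee^{-g}&&\text{if }\log^+z\leq a,\\
 \PP\bigl(\log^+S<\gamma(a-g)-\omega(\gamma a)\bigr)&\leq\ee^{-g}&&\text{if }\log^+z\geq a .
\end{align*}
\end{Lem}

\noindent\textbf{Proof.}
Markov's inequality, applied to $1-\exp(-\ee^{-y}S)$ and to $\exp(-\ee^{-y}S)$, gives
\[
 \PP(S>\ee^y)\leq2z\,k_i(\ee^{-y}e_j),\qquad\PP(S\leq\ee^y)\leq\exp\bigl(1-z\,k_i(\ee^{-y}e_j)\bigr).
\]
Choose $g_0$ so that $\omega(y)\leq y/2$ for $y\geq2g_0$. The first threshold $y$ of the lemma is then at most $2\gamma(a+g)$. Hence $y-\omega(y)\geq\gamma(a+g)$, and (A) gives $z\,k_i(\ee^{-y}e_j)\leq\ee^{-g}$.

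If the second threshold $y$ is not positive, there is nothing to prove. Otherwise $z\geq\ee^a$ and $y+\omega(y)\leq\gamma(a-g)$, so $z\,k_i(\ee^{-y}e_j)\geq\ee^g\geq1+g$.
\proofend

The value of $\log^+$ at a sum of $d+1$ non-negative terms exceeds its value at the largest term by at most $\log(d+1)$. Thus, for $g\geq g_0$, with conditional probability at least $1-3d^2\ee^{-g}$ given $\cF_n$,
\begin{equation}\label{step}
 |L_{n+1}-L_n\otimes\Gamma|\leq C\bigl\{g+\omega(C(|L_n|+g))+\log^+\|\eta_n\|\bigr\}.
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{first}.}
We first prove the convergence and then the positivity of the limit.

\textbf{Step 1.}
Apply \eqref{step} with $g=g_0+n$. Almost surely there is $n_0$ such that
\begin{equation}\label{step2}
 |L_{n+1}-L_n\otimes\Gamma|\leq C\omega\bigl(C(|L_n|+\rho^n)\bigr)+C\rho^{n/2},\qquad n\geq n_0 .
\end{equation}
Put $a_{n_0}:=|L_{n_0}|+\rho^{n_0}$ and $a_{n+1}:=\rho a_n+C\omega(2Ca_n)+C\rho^{n/2}$. By \eqref{lip} and induction, $a_n\geq\max\{|L_n|,\rho^n\}$. Since $a_{n+1}\geq\rho a_n$, inequality \eqref{dini} yields $\sum_n\omega(2Ca_n)/a_n<\infty$. So the product $\prod_na_{n+1}/(\rho a_n)$ converges, and $|L_n|=O(\rho^n)$.

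Using \eqref{step2} and \eqref{dini} again, we get $\sum_n\rho^{-n}|L_{n+1}-L_n\otimes\Gamma|<\infty$. Now \eqref{firsteq} follows from Lemma \ref{orbits}. Clearly $W=0$ outside $\cS$.

\textbf{Step 2.}
We show that $\PP_x(W\ne0)\to1$ as $a:=\log\|x\|\to\infty$. For each type, fix an infinite path which starts there and eventually runs around one critical cycle. Let $i_0,i_1,\ldots$ be the path belonging to a type $i_0$ with $x_{i_0}=\|x\|$. Put $\gamma_n:=\gamma_{i_ni_{n+1}}$ and $\Pi_n:=\gamma_0\cdots\gamma_{n-1}$, so that $C^{-1}\rho^n\leq\Pi_n\leq C\rho^n$. Define
\[
 g_n:=\sqrt a+n,\qquad a_0:=a,\qquad a_{n+1}:=\gamma_n(a_n-g_n)-\omega(\gamma_na_n).
\]
By \eqref{dini},
\[
 \sum_{n\geq0}\Bigl(\frac{g_n}{\Pi_n}+\frac{\omega(a\Pi_{n+1})}{\Pi_{n+1}}\Bigr)=o(a)\qquad\text{as }a\to\infty .
\]
For large $a$, induction therefore gives $a/2\leq a_n/\Pi_n\leq a$ for all $n$. By the second estimate of Lemma \ref{onestep}, with probability at least $1-\sum_n\ee^{-g_n}$ we have $L_{n,i_n}\geq a_n$ for all $n$. On this event $W\ne0$.

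By the Markov property and L\'evy's zero-one law, it follows that $W\ne0$ almost surely on $\cS$. As $W\in\cC$, all its coordinates are then positive.

An edge with $\gamma_{ij}>1$ has $\EE(\xi_{ij})=\infty$, and it can be reached from every type. Hence, for $x\ne0$, some $\|X_n\|$ has unbounded support under $\PP_x$, and so $\PP_x(\cS)>0$. This probability is non-decreasing in $x$. It is thus bounded away from zero on $\cX$ if $\PP(\eta\ne0)>0$, and on $\cX\setminus\{0\}$ if $\cX=\ZZ_+^d$. L\'evy's zero-one law gives the remaining assertions.
\proofend

The next three lemmas prepare the proofs of Theorems \ref{dimension} and \ref{second}. In all of them we assume (B).

\begin{Lem}\label{tight}
\begin{enumerate}
\item The laws of $D:=\sup_m\rho^{-m}|L_m-L_0\otimes\Gamma^{\otimes m}|$ under $\PP_x$, $x\in\cX$, are tight.
\item The laws of $L_n-\rho^nu_n(W)$ under $\PP_x$, $x\in\cX$, $n\geq N$, are tight, where $N$ is given in Lemma \ref{N}.
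\end{enumerate}
\end{Lem}

\noindent\textbf{Proof.}
We use \eqref{step} with a constant $\omega$ and with $g=g_0+a+n$, where $a>0$. By \eqref{lip}, with probability at least $1-C\ee^{-a}$,
\[
 D\leq C\sum_{n\geq0}\rho^{-n}(1+a+n+\log^+\|\eta_n\|).
\]
The right-hand side is almost surely finite, and its law does not depend on $x$. This proves (i).

We have $\rho^nu_n(W)=\lim_l\rho^{-lp}L_{n+lp}$. By the Markov property at time $n-N$, it suffices to prove (ii) for $n=N$. By Lemma \ref{N}(i), the vector $\rho^{-m}L_0\otimes\Gamma^{\otimes m}$ is the same for all $m=N+lp$, $l\geq0$. Letting $l\to\infty$, we obtain $|\rho^{-N}L_N-u_N(W)|\leq2D$.
\proofend

For $K\in\cK$ and $x\in\RR_+^d$, put $\tau_K(x):=\max_{j\in K}v_j^{-1}\log x_j$.

\begin{Lem}\label{oneclass}
Let $\eta=0$ and $K\in\cK$. As $\tau_K(x)\to\infty$ with $x\in\cX\cap\RR_+^K$, the following hold.
\begin{enumerate}
\item $\sup_{c\in\RR}\PP_x(W_K=c)\to0$.
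\item $\liminf\PP_x(W_K>\tau_K(x)+R)>0$ for every $R\in\RR$.
\item For $m\geq N$, $K^*:=\pi^mK$ and $\lambda\in\RR_+^{V_{K^*}}$,
\[
 \limsup\bigl|\EE_x\exp\bigl(-\la\lambda,X_m\ee^{-\rho^mW_Kh_{K^*}}\ra\bigr)-G^{K^*}(\lambda)\bigr|
 \leq\max_{i\in K}|G^{K^*}_{m,i}(\lambda)-G^{K^*}(\lambda)| .
\]
\end{enumerate}
\end{Lem}

\noindent\textbf{Proof.}
Write $\tau:=\tau_K(x)$. By compactness, it suffices to consider sequences of initial states along which $x\ee^{-\tau v}\to\bar x$. Note that $\|\bar x\|=1$. Let $\bar X$ and $\bar W$ be as in Lemma \ref{limitprocess}, with $\bar X_0=\bar x$.

For any class $K'$ we have $\rho h_{\pi K',j}/h_{K',i}\geq\gamma_{ij}$, with equality exactly for the $K'$-tight edges. The locally uniform convergence in (B), used with $t=\ee^{\theta h_{K',i}}$, gives
\[
 \ee^{\theta h_{K',i}}\,k_i(s\,\ee^{-\rho\theta h_{\pi K'}})\to\ell^{K'}_i(s)\qquad\text{as }\theta\to\infty .
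\]
So the transition laws of the chain $(X_m\ee^{-\rho^m\tau h_{\pi^mK}})_{m\geq0}$ converge to those of $\bar X$, along any convergent sequence of states. Hence its finite dimensional distributions converge to those of $\bar X$. Jointly with them, we get
\[
 \rho^{-m}\tau_{\pi^mK}(X_m)-\tau\to\rho^{-m}\tau_{\pi^mK}(\bar X_m)\qquad\text{in law,}
\]
and the right-hand side is finite and tends to $\bar W$ almost surely as $m\to\infty$.

By \eqref{oncritical} and Lemma \ref{tight}(ii), the positive part of $\rho^{-m}\tau_{\pi^mK}(X_m)$ differs from $W_K$ by $\rho^{-m}O_{\PP}(1)$, uniformly in $x$ and $m\geq N$. The usual approximation theorem \cite[Theorem 3.2]{Bil} now yields, for each $m$,
\[
 \bigl(X_m\ee^{-\rho^m\tau h_{\pi^mK}},\,W_K-\tau\bigr)\to(\bar X_m,\bar W)\qquad\text{in law.}
\]
By Lemma \ref{limitprocess}(ii), the distribution function of $\bar W$ is continuous and everywhere less than $1$. This gives (i) and (ii). Part (iii) follows from Lemma \ref{limitprocess}(iii).
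\proofend

We now split the population at a time $n$. For $K\in\cK$, let $X^{n,K}_m$, $m\geq n$, count the descendants of the individuals of generation $n$ whose type lies in $\pi^nK$. Put $\widehat X^{n,K}_m:=X_m-X^{n,K}_m$. The branching property provides this decomposition, on an extended probability space if necessary. Given $\cF_n$, it has the following properties:
\begin{itemize}
\item the $X^{n,K}$, $K\in\cK$, are independent processes without immigration, started from $X_n\one_{\pi^nK}$;
\item $\widehat X^{n,K}$ is a process with immigration, independent of $X^{n,K}$.
\end{itemize}
Let $W^{n,K}$ and $\widehat W^{n,K}$ be the vectors for which these processes satisfy \eqref{firsteq}, time being counted from $0$. Then
\[
 W=\max\{W^{n,K},\widehat W^{n,K}\}.
\]
If time is counted from $n$ instead, then the coordinate $\pi^nK'$ of the limit vector of $X^{n,K}$ is $\rho^nW^{n,K}_{K'}$, and similarly for $\widehat X^{n,K}$.

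\begin{Lem}\label{rest}
Fix $m\geq N$, $j\in[d]$ and $K\in\cK$. Let $E_n$ be the event that $W\ne0$ and $K$ is the only maximizer in $u_{n+m,j}(W)$. There is a random variable $\Delta>0$ such that
\[
 \PP\bigl(E_n\cap\{\rho^{-(n+m)}\log^+\widehat X^{n,K}_{n+m,j}>u_{n+m,j}(W)-\Delta\}\bigr)\to0\qquad\text{as }n\to\infty .
\]
\end{Lem}

\noindent\textbf{Proof.}
By Lemma \ref{tight}(i) and Theorem \ref{first},
\[
 \rho^{-(n+m)}\log^+\widehat X^{n,K}_{n+m,j}=\rho^{-m}\max_{i\notin\pi^nK}u_{n,i}(W)\,\Gamma^{\otimes m}_{ij}+o_{\PP}(1),
\]
where an empty maximum is zero. On $E_n$, the first term on the right is strictly less than $u_{n+m,j}(W)$, by Lemma \ref{N}(iii). The difference is periodic in $n$, so we may take for $\Delta$ half of its smallest positive value (and $\Delta:=1$ if it has none).
\proofend

\noindent\textbf{Proof of Theorem \ref{dimension}.}
We prove the three parts in three steps.

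\textbf{Step 1.}
Let $K\ne K'$ and $c:=c_{K'K}$. Suppose that the event $F:=\{W_K=cW_{K'}>0\}$ has positive probability. Put $\tau_n:=\max_{j\in\pi^nK}L_{n,j}/v_j$. By Lemma \ref{tight}(ii), there is $R$ with
\begin{equation}\label{R}
 \PP(|\rho^nW_K-\tau_n|>R)\leq\PP(F)/2,\qquad n\geq N .
\end{equation}
We have $\log^+X^{n,K}_n\leq\tau_nh_{\pi^nK}$. Apply both parts of Lemma \ref{tight} to $X^{n,K}$ at time $n+N$ and at a type in $\pi^{n+N}K'$. In view of \eqref{eigen} and \eqref{oncritical}, this gives
\[
 W^{n,K}_{K'}\leq c_{KK'}\rho^{-n}\tau_n+o_{\PP}(1)=c_{KK'}W_K+o_{\PP}(1).
\]
On $F$ we have $c_{KK'}W_K=c_{KK'}\,c\,W_{K'}<W_{K'}$. Consequently,
\begin{equation}\label{notK}
 \PP\bigl(F\cap\{W_{K'}\ne\widehat W^{n,K}_{K'}\}\bigr)\to0 .
\end{equation}

Consider the events
\[
 A_n:=\{\rho^nc\,\widehat W^{n,K}_{K'}\leq\tau_n+R\},\qquad A'_n:=\{\rho^nW^{n,K}_K>\tau_n+R\}.
\]
They are conditionally independent given $\cF_n$. On $F$ we have $c\,\widehat W^{n,K}_{K'}\leq W_K$, so \eqref{R} yields $\PP(F\cap A_n)\geq\PP(F)/2$. By Lemma \ref{oneclass}(ii), there are $\varepsilon,t_0>0$ such that $\PP(A'_n\,|\,\cF_n)\geq\varepsilon$ on $\{\tau_n\geq t_0\}$. Since $\tau_n\to\infty$ on $F$, we can choose $F_n\in\cF_n$ with $F_n\subset\{\tau_n\geq t_0\}$ and $\PP(F\triangle F_n)\to0$. Then
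\[
 \PP(F\cap A_n\cap A'_n)\geq\varepsilon\PP(F_n\cap A_n)-o(1)\geq\varepsilon\PP(F)/2-o(1).
\]
However, on $F\cap A_n\cap A'_n$ we have $cW_{K'}=W_K\geq W^{n,K}_K>c\,\widehat W^{n,K}_{K'}$. This contradicts \eqref{notK}, and (i) follows.

\textbf{Step 2.}
Let $j\in\pi^{n+N}K$. By (i), on $\cS$ the class $K$ is the only maximizer in $u_{n+N,j}(W)=v_jW_K$. By Lemma \ref{tight}(ii),
\[
 v_j\widehat W^{n,K}_K=\rho^{-(n+N)}\log^+\widehat X^{n,K}_{n+N,j}+o_{\PP}(1).
\]
Lemma \ref{rest} therefore shows that $\PP(\cS\cap\{\widehat W^{n,K}_K=W_K\})\to0$. Hence
\begin{equation}\label{decouple}
 \PP\bigl(\cS\cap\{W_K\ne W^{n,K}_K\text{ for some }K\in\cK\}\bigr)\to0\qquad\text{as }n\to\infty .
\end{equation}
The variables $W^{n,K}_K$, $K\in\cK$, are conditionally independent given $\cF_n$. So the conditional probability of the event $\{W^{n,K}_K=f((W^{n,K'}_{K'})_{K'\ne K})\}$ is at most the largest atom of the conditional law of $W^{n,K}_K$. By Lemma \ref{oneclass}(i), this bound tends to zero on $\cS$. Approximating $\cS$ by events in $\cF_n$ and using \eqref{decouple}, we obtain (ii).

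\textbf{Step 3.}
The expression under the limit in (iii) equals $\EE_x\exp(-\la\ee^{-\rho^nu_n(w)},X_n\ra)$. If $W_K<w_K$ for all $K$, then the inner product tends to $0$ by \eqref{firsteq}. If $W_K>w_K$ for some $K$, then it tends to $\infty$ by \eqref{firsteq} and \eqref{oncritical}. The remaining case has probability zero by (ii). Bounded convergence gives (iii).
\proofend

\noindent\textbf{Proof of Theorem \ref{second}.}
The last sentence of the theorem is contained in Lemma \ref{limitprocess}(iv).

Let $A\subset\cS$ be an event in $\cF_\infty$ of positive probability on which $K_q(\cdot)$ equals a fixed map $K(\cdot)$. For $\lambda\in\RR_+^d$, put $\lambda^K:=\lambda\one_{\{j:K(j)=K\}}$. This vector belongs to $\RR_+^{V_{\pi^qK}}$. By the continuity theorem for Laplace transforms, it suffices to show that
\begin{equation}\label{goal}
 \EE\bigl(\exp(-\la\lambda,X_n\ee^{-\rho^nu_n(W)}\ra);A\bigr)\to\PP(A)\prod_{K\in\cK}G^{\pi^qK}(\lambda^K)
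\end{equation}
along $n\equiv q\pmod p$.

Fix $m\geq N$ and split the population at time $n':=n-m$. If $K(j)=K$, then Lemma \ref{rest} shows that $\widehat X^{n',K}_{n,j}\ee^{-\rho^nu_{n,j}(W)}\to0$ in probability on $A$. Together with \eqref{decouple}, this gives, on $A$,
\[
 \la\lambda,X_n\ee^{-\rho^nu_n(W)}\ra
 =\sum_{K\in\cK}\bigl\la\lambda^K,X^{n',K}_n\exp(-\rho^nW^{n',K}_Kh_{\pi^nK})\bigr\ra+o_{\PP}(1).
\]
Given $\cF_{n'}$, the terms of the sum are independent. The $K$-th term has the law considered in Lemma \ref{oneclass}(iii), for the class $\pi^{n'}K$ and the initial state $X_{n'}\one_{\pi^{n'}K}$. Moreover, $\tau_{\pi^{n'}K}(X_{n'})\to\infty$ on $A$.

We approximate $A$ by events in $\cF_{n'}$ and condition on $\cF_{n'}$. It follows that the upper limit of the absolute difference of the two sides of \eqref{goal} is at most
\[
 \sum_{K\in\cK}\ \max_{i\in\pi^{q-m}K}\bigl|G^{\pi^qK}_{m,i}(\lambda^K)-G^{\pi^qK}(\lambda^K)\bigr| .
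\]
By Lemma \ref{limitprocess}(iv), this tends to zero as $m\to\infty$.
\proofend

\noindent\textbf{Proof of Corollary \ref{frequencies}.}
Multiply the numerator and the denominator by $\ee^{-\rho^n\|u_q(W)\|}$, and apply \eqref{secondeq}. The almost sure statement follows from \eqref{firsteq}.
\proofend

\noindent\textbf{Proof of Corollary \ref{eves}.}
For an individual $z$, let $W^z$ be the limit vector of its descendants, time being counted from $0$. Then $W$ is the maximum of the $W^z$ over generation $m$. Given the first $m$ generations, these vectors are independent. By Theorem \ref{dimension}(ii), their coordinates have no atoms in $(0,\infty)$. So, almost surely on $\cS$, exactly one individual $z=z_K(m)$ of generation $m$ has $W^z_K=W_K$. By uniqueness, $z_K(m+1)$ is a child of $z_K(m)$.

By \eqref{decouple}, the probability that $\cS$ occurs and the type of $z_K(m)$ is not in $\pi^mK$ tends to zero. Hence the $r$ lines are almost surely distinct. Finally, let $z\ne z_{K_n(j)}(m)$ belong to generation $m$. Then $u_{n,j}(W^z)<u_{n,j}(W)$, because $K_n(j)$ is the only maximizer. The claim follows from \eqref{firsteq} and periodicity.
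\proofend

\noindent\textbf{Proof of Theorem \ref{continuous}.}
We first construct $\phi$ and then use the associated martingales.

\textbf{Step 1.}
The matrices $m(t)$, $t>0$, have entries in $(0,\infty]$ and satisfy $m(t+t')=m(t)m(t')$. If $m(t_0)$ has an infinite entry, then so does $m(t_0/n)$ for each $n$. Any $m(\varepsilon)$ can be written as $m(t)m(t_0/n)m(t)$ with $t>0$, so all its entries are infinite. Since $k_{\varepsilon,i}(\lambda e_j)/\lambda\to m_{ij}(\varepsilon)$ as $\lambda\downarrow0$, we have, for all $\varepsilon,R>0$,
\begin{equation}\label{expand}
 k_\varepsilon(s)\geq R\|s\|\one\qquad\text{whenever $\|s\|$ is small enough.}
\end{equation}

Choose $\delta>0$ such that \eqref{expand} holds with $\varepsilon=1$ and $R=2$ for $\|s\|\leq\delta$. For integers $l>1/\delta$, let $t_l$ be the first time at which $\|k_t(\one/l)\|=\delta$. It is finite by \eqref{expand}, and $t_l\to\infty$ because $k$ is continuous and $k_t(0)=0$. For integers $0\leq n\leq t_l$ we have $\|k_{t_l-n}(\one/l)\|\leq2^{-n}\delta$. Along a subsequence, these vectors converge for every $n$ to limits $\phi(n)$, which satisfy $k_1(\phi(n+1))=\phi(n)$ and $\|\phi(0)\|=\delta$.

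Put $\phi(\theta):=k_{n-\theta}(\phi(n))$ for any $n\geq\theta$. This function is continuous and positive, tends to $0$ at $\infty$, and satisfies $k_t(\phi(t+\theta))=\phi(\theta)$. By \eqref{expand}, $\phi(\theta)\geq2\phi(\theta+\varepsilon)$ for large $\theta$. The maps $k_t$ preserve strict coordinatewise inequalities, so $\phi$ is strictly decreasing on $\RR$.

\textbf{Step 2.}
The bounded martingales $M_t(\theta):=\exp(-\la\phi(t+\theta),X_t\ra)$ converge almost surely for all rational $\theta$. Let $T$ be the infimum of the rational $\theta$ with $M_\infty(\theta)>0$. By \eqref{expand} and monotonicity,
\begin{equation}\label{dichotomy}
 \|\phi(t+\theta)\|\,\|X_t\|\to0\quad\text{if }\theta>T,\qquad
 \la\phi(t+\theta),X_t\ra\to\infty\quad\text{if }\theta<T .
\end{equation}
Hence $\PP(T<\theta\,|\,\cF_t)\leq M_t(\theta)\leq\PP(T\leq\theta\,|\,\cF_t)$. Since $M_t$ is continuous in $\theta$,
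\begin{equation}\label{Tlaw}
 \PP(T\leq\theta\,|\,\cF_t)=M_t(\theta).
\end{equation}
In particular, $T<\infty$ almost surely and $\PP_x(T>-\infty)>0$.

If $T>-\infty$, then $\|X_t\|\to\infty$ by \eqref{dichotomy}. Conversely, $\PP(T=-\infty\,|\,\cF_t)\leq\ee^{-\la\phi(0),X_t\ra}$, so L\'evy's zero-one law gives $T>-\infty$ almost surely on $\cS$. Now (i) follows from \eqref{dichotomy}.

By Markov's inequality and \eqref{expand},
\[
 \PP_y(X_{\varepsilon,j}\leq\|y\|)\leq\exp\bigl(1-\la y,k_\varepsilon(e_j/\|y\|)\ra\bigr)\to0\qquad\text{as }\|y\|\to\infty .
\]
So, given $\cS$, we have $\|X_{t-\varepsilon}\|\leq X_{t,j}\leq\|X_t\|$ with probability tending to one. As $\varepsilon$ is arbitrary, (ii) follows from (i).

Finally, \eqref{Tlaw} gives, for $a>0$,
\[
 \PP\bigl(\cS\cap\{\la\phi(t+T),X_t\ra>a\}\,\big|\,\cF_t\bigr)=\bigl(\ee^{-a}-\PP(\cS^c\,|\,\cF_t)\bigr)^+ .
\]
The right-hand side tends to $\ee^{-a}$ on $\cS$ and to $0$ elsewhere. This proves (iii).
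\proofend

\appendix
\vspace*{5mm}
\noindent{\bf\Large Appendix}

\section{Facts on max-times algebra}\label{algebra}

The scaling \eqref{v} is the strict visualization of Sergeev et al.\ \cite{SSB}, and the periodicity in Lemma \ref{N}(i) is the cyclicity theorem, see \cite{BCOQ}. We include proofs, since we also need perturbed orbits and information on optimal paths.

Fix $\beta\in(0,1)$ with $b_{ij}\leq\beta$ for all non-critical edges. We use the following standard property of cyclic classes: for all large $m$, every type in $K$ is joined to every type in $\pi^mK$ by a path of $m$ critical edges.

\begin{Lem}\label{structure}
\begin{enumerate}
\item A vector $v$ satisfying \eqref{v} exists.
\item The maximum $B(K,j)$ is attained and lies in $(0,1]$. It equals $1$ if and only if $j\in K$. Further, \eqref{eigen} holds.
\item $B(K,\cdot)$ is constant on each class, and $c_{\pi K,\pi K'}=c_{KK'}$.
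\item The $K$-tight edges ending in $\pi K$ are exactly the critical edges starting in $K$.
\end{enumerate}
\end{Lem}

\noindent\textbf{Proof.}
(i) Let $a_{lj}$ be the largest product of the numbers $\gamma_{\cdot\cdot}/\rho$ along a path from $l$ to $j$, the empty path included. It is positive and finite, and $a_{jj}=1$. We have $a_{li}\gamma_{ij}\leq\rho a_{lj}$, and for $l=j$ equality forces $(i,j)$ to be critical. So $v_j:=\sum_la_{lj}$ gives $b_{ij}\leq1$, with strict inequality off the critical edges. A critical cycle has weight $1$, so each of its edges has $b_{ij}=1$.

(ii) Admissible paths exist by primitivity. The set of all path weights has no accumulation point other than $0$, so the maximum is attained. A path of weight $1$ consists of critical edges, which gives the second claim. Decomposing paths according to their last edge, we get $B(\pi K,j)=\max_iB(K,i)b_{ij}$, which is \eqref{eigen}. (An empty path can be replaced by a critical edge.)

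(iii) If $(j,j')$ is a critical edge, then $B(\pi K,j')\geq B(K,j)$. Let $j\in K'$ and $j'\in\pi^mK'$. There are critical paths from $j$ to $j'$ and back, with lengths congruent to $m$ and $-m$ modulo $p$. Hence $B(\pi^mK,j')=B(K,j)$. Take $m=0$ and $m=1$.

(iv) For $j\in\pi K$, tightness means $B(K,i)b_{ij}=1$.
\proofend

\begin{Lem}\label{orbits}
If $y_n\in\RR_+^d$ and $\sum_n\rho^{-n}|y_{n+1}-y_n\otimes\Gamma|<\infty$, then $\rho^{-n}y_n-u_n(w)\to0$ for a unique $w\in\cC$.
\end{Lem}

\noindent\textbf{Proof.}
The numbers $x_{n,j}:=y_{n,j}/(\rho^nv_j)$ satisfy $|x_{n+1,j}-\max_ix_{n,i}b_{ij}|\leq\delta_n$, where $\sum_n\delta_n<\infty$. In particular, they are bounded.

The sequence $\max_{j\in\pi^nK}x_{n,j}$ is non-decreasing up to summable errors, so it has a limit $w_K$. Using critical paths of a fixed large length, we see that $\min_{j\in\pi^nK}x_{n,j}\to w_K$ as well. Following an optimal path for $B(\pi^nK,j)$, we obtain
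\[
 x_{n,j}\geq\max_Kw_KB(\pi^nK,j)-o(1).
\]
This also shows that $w\in\cC$.

For the upper bound, fix $M$ and trace the maximizers back from $i_n=j$. This gives a path $i_{n-M},\ldots,i_n$ such that, for each $m\in\{n-M,\ldots,n\}$,
\[
 x_{n,j}\leq x_{m,i_m}\,b_{i_mi_{m+1}}\cdots b_{i_{n-1}i_n}+\sum_{l\geq n-M}\delta_l .
\]
If $i_m\in\pi^mK$ for some $m$ and $K$, the right-hand side is at most $w_KB(\pi^nK,j)+o(1)$. Otherwise no edge of the path is critical, and $x_{n,j}\leq\beta^M\sup_{m,i}x_{m,i}+o(1)$. Letting $M\to\infty$ proves the convergence. Uniqueness follows from \eqref{oncritical}.
\proofend

\begin{Lem}\label{N}
There is $N\geq1$ such that the following hold for all $m\geq N$ and $K\in\cK$.
\begin{enumerate}
\item $\Gamma^{\otimes(m+p)}=\rho^p\,\Gamma^{\otimes m}$, and every type in $K$ is joined to every type in $\pi^mK$ by a critical path of length $m$.
\item If each edge $(i_l,i_{l+1})$ of a path $i_0,\ldots,i_m$ is $\pi^lK$-tight and $i_m\in V_{\pi^mK}$, then $i_0\in K$.
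\item If $w\in\cC\setminus\{0\}$ and $K$ is the only maximizer in $u_{n+m,j}(w)$, then
\[
 u_{n,i}(w)\,\Gamma^{\otimes m}_{ij}<\rho^mu_{n+m,j}(w),\qquad i\notin\pi^nK .
\]
\end{enumerate}
\end{Lem}

\noindent\textbf{Proof.}
(i) Apply Lemma \ref{orbits} to $y_m=e_i\otimes\Gamma^{\otimes m}$. The limit $w$ is non-zero, since a critical type can be reached from $i$. So the largest weight of a path of length $m$ from $i$ to $j$ has a positive limit along each residue class modulo $p$. Path weights accumulate only at $0$, so it is eventually constant along each residue class.

(ii) Take $N$ so large that $\beta^N<\min_{K,j}B(K,j)$. Tightness means that
\[
 B(\pi^{l+1}K,i_{l+1})=B(\pi^lK,i_l)\,b_{i_li_{l+1}} .
\]
Hence some edge of the path is critical, and $i_l\in\pi^lK'$ for some $l$ and $K'$. Then
\[
 B(\pi^mK,i_m)=c_{KK'}\,b_{i_li_{l+1}}\cdots b_{i_{m-1}i_m}\leq c_{KK'}B(\pi^mK',i_m).
\]
Since $i_m\in V_{\pi^mK}$, this forces $K'=K$. Thus $1=B(\pi^lK,i_l)\leq B(K,i_0)$, that is, $i_0\in K$.

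(iii) Let $K'$ be a maximizer in $u_{n,i}(w)$. By \eqref{eigen},
\[
 u_{n,i}(w)\,\Gamma^{\otimes m}_{ij}\leq\rho^mw_{K'}h_{\pi^{n+m}K',j}\leq\rho^mu_{n+m,j}(w).
\]
Suppose that equality holds throughout. Then $K'=K$, and an optimal path from $i$ to $j$ is tight in the sense of (ii) for the class $\pi^nK$. As $j\in V_{\pi^{n+m}K}$, we get $i\in\pi^nK$.
\proofend

\section{A branching process with an exact scaling property}\label{scaling}

Suppose that (B) holds. For $K\in\cK$ and $\bar x\in\RR_+^K\setminus\{0\}$, let $(\bar X_m)_{m\geq0}$ be the Markov chain on $\RR_+^d$, with natural filtration $(\bar\cF_m)$, defined by
\[
 \bar X_0=\bar x,\qquad
 \EE\bigl(\ee^{-\la s,\bar X_{m+1}\ra}\,\big|\,\bar\cF_m\bigr)=\exp\bigl(-\la\bar X_m,\ell^{\pi^mK}(s)\ra\bigr).
\]
By \eqref{hom} and the definition of tight edges,
\begin{equation}\label{scale}
 \ell^K(s\,\ee^{-\rho\theta h_{\pi K}})=\ee^{-\theta h_K}\,\ell^K(s),\qquad\theta\in\RR .
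\end{equation}
Hence $\bar X^\theta_m:=\bar X_m\ee^{-\rho^m\theta h_{\pi^mK}}$ is the same chain, started from $\bar x\ee^{-\theta v}$. Further, $\ell_i(te_j)\to\infty$ as $t\to\infty$ for every edge. So, if $\bar X_{m,i}>0$ and $(i,j)$ is $\pi^mK$-tight, then $\bar X_{m+1,j}>0$ almost surely. In particular, $\bar X_m\one_{\pi^mK}\ne0$ almost surely.

\begin{Lem}\label{limitprocess}
\begin{enumerate}
\item There are unique vectors $\kappa_K\in(0,\infty)^K$ with $\ell^K(\kappa_{\pi K})=\kappa_K$, $K\in\cK$.
\item $\rho^{-m}\tau_{\pi^mK}(\bar X_m)$ converges almost surely to a finite limit $\bar W$, and
\[
 \PP(\bar W\leq\theta\,|\,\bar\cF_m)=\exp\bigl(-\la\kappa_{\pi^mK},\bar X_m^\theta\ra\bigr),\qquad\theta\in\RR .
\]
\item Let $m\geq N$, $K^*:=\pi^mK$ and $\bar Y_m:=\bar X_m\ee^{-\rho^m\bar Wh_{K^*}}$. For $\lambda\in\RR_+^{V_{K^*}}$, the expectation $\EE(\ee^{-\la\lambda,\bar Y_m\ra})$ is a convex combination of the numbers $G^{K^*}_{m,i}(\lambda)$, $i\in K$.
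\item For each $\lambda\in\RR_+^{V_K}$ there is a number $G^K(\lambda)$ with $\max_{i\in\pi^{-m}K}|G^K_{m,i}(\lambda)-G^K(\lambda)|\to0$. The function $G^K$ is the Laplace transform of a random vector $Y^K$ in $(0,\infty)^{V_K}$, and $\la\kappa_K,Y^K\ra$ is standard exponential.
\end{enumerate}
\end{Lem}

\noindent\textbf{Proof.}
(i) By Lemma \ref{structure}(iv), $\ell^K$ maps $(0,\infty)^{\pi K}$ into $(0,\infty)^K$. It is monotone and satisfies \eqref{scale}. Hence it contracts the complete metric $|\log s-\log s'|$ by the factor $1/\rho$. Apply Banach's fixed point theorem on the product of these spaces.

(ii) By (i), $M_m(\theta):=\exp(-\la\kappa_{\pi^mK},\bar X^\theta_m\ra)$ is a bounded martingale. Write $t_m:=\rho^{-m}\tau_{\pi^mK}(\bar X_m)$, and let $\varepsilon>0$. Along indices with $t_m\leq\theta-\varepsilon$ we have $M_m(\theta)\to1$, and along indices with $t_m\geq\theta+\varepsilon$ we have $M_m(\theta)\to0$. As $M_m(\theta)$ converges almost surely for all rational $\theta$, the sequence $t_m$ has a limit $\bar W\in[-\infty,\infty]$, and
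\[
 \PP(\bar W<\theta\,|\,\bar\cF_m)\leq M_m(\theta)\leq\PP(\bar W\leq\theta\,|\,\bar\cF_m).
\]
Since $M_m(\cdot)$ is a continuous distribution function on $\RR$, the claim follows.

(iii) By (ii), the conditional density of $\bar W$ given $\bar\cF_m$ is $\rho^m\la v\kappa_{K^*},\bar X^\theta_m\ra\exp(-\la\kappa_{K^*},\bar X^\theta_m\ra)$. Moreover,
\[
 \EE\exp\bigl(-\la\lambda+\kappa_{K^*}\ee^{tv},\bar X^\theta_m\ra\bigr)
 =\exp\bigl(-\la\bar x\ee^{-\theta v},\Lambda^{K^*}_m(\lambda+\kappa_{K^*}\ee^{tv})\ra\bigr).
\]
We differentiate this identity at $t=0$, which is allowed since only positive coordinates of the argument vary. With $\sigma:=\Lambda^{K^*}_m(\lambda+\kappa_{K^*})\geq\kappa_K$, we obtain
\begin{align*}
 \EE(\ee^{-\la\lambda,\bar Y_m\ra})
 &=\int_\RR\rho^m\,\EE\Bigl(\la v\kappa_{K^*},\bar X^\theta_m\ra\,\ee^{-\la\lambda+\kappa_{K^*},\bar X^\theta_m\ra}\Bigr)\,\dd\theta\\
 &=\sum_{i\in K}G^{K^*}_{m,i}(\lambda)\int_\RR v_i\sigma_i\bar x_i\ee^{-\theta v_i}\exp\bigl(-\la\sigma,\bar x\ee^{-\theta v}\ra\bigr)\,\dd\theta .
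\end{align*}
The last integrands add up to the derivative of $\theta\mapsto\exp(-\la\sigma,\bar x\ee^{-\theta v}\ra)$. So the integrals add up to $1$.

(iv) Let $\sigma_m:=\Lambda^K_m(\lambda+\kappa_K)$. For $m\geq N$, Lemma \ref{N}(ii) shows that $\Lambda^K_m$ maps $\RR_+^{V_K}$ into $\RR_+^{\pi^{-m}K}$. Also $\sigma_m\geq\kappa_{\pi^{-m}K}$. By the contraction property in (i), $\sigma_m-\kappa_{\pi^{-m}K}\to0$.

Put $K':=\pi^{-m-1}K$. For $m\geq N$ and $i\in K'$, the chain rule gives
\[
 G^K_{m+1,i}(\lambda)=\sum_{j\in\pi K'}P_m(i,j)\,G^K_{m,j}(\lambda),\qquad
 P_m(i,j):=\frac{\rho\,v_j\,\sigma_{m,j}\,\partial_j\ell^{K'}_i(\sigma_m)}{v_i\,\ell^{K'}_i(\sigma_m)} .
\]
Differentiating \eqref{scale} in $\theta$ shows that the rows of $P_m$ sum to $1$. If $(i,j)$ is a critical edge, then $\partial_j\ell^{K'}_i$ is continuous and positive on $(0,\infty)^{\pi K'}$, because $\ell^{K'}_i$ is the Laplace exponent of a vector whose $j$-th coordinate is positive. Hence there is $\varepsilon>0$ with $P_m(i,j)\geq\varepsilon$ for all such edges and all $m\geq N$.

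By Lemma \ref{N}(i), all entries of a product of $N$ consecutive matrices $P_m$ are at least $\varepsilon^N$. So the intervals
\[
 \Bigl[\min_iG^K_{m,i}(\lambda),\ \max_iG^K_{m,i}(\lambda)\Bigr],\qquad m\geq N,
\]
are nested, and their lengths tend to zero. Their common point is $G^K(\lambda)$.

By (iii) with $\bar x=e_i$, each $G^K_{m,i}$ is the Laplace transform of a law on $\RR_+^{V_K}$. For large $m$ this law is carried by $(0,\infty)^{V_K}$. Indeed, an optimal path for $B(K,j)$ consists of tight edges, and it can be preceded by a critical path from $i$.

Fix such an $m$. As $G^K$ lies between the minimum and the maximum of the functions $G^K_{m,i}$, we have $G^K(\lambda)\to1$ as $\lambda\to0$, and $G^K(te_j)\to0$ as $t\to\infty$. By the continuity theorem, $G^K$ is the Laplace transform of a law on $(0,\infty)^{V_K}$. Finally, (ii) shows that $\la\kappa_{K^*},\bar Y_m\ra=-\log M_m(\bar W)$ is standard exponential for every $m$ and every initial class. This property passes to the limit.
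\proofend

\end{document}
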